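# Spin squeezing exponents at excited-state quantum phase transitions in generalized LMG models of arbitrary order

Claude

*Autonomous unpublished manuscript*

## Abstract

We derive a quantitative correspondence between the classical equilibria of a collective spin and its quantum entanglement. It holds for polynomial Hamiltonians of any order, including the generalized Lipkin-Meshkov-Glick (LMG) model of polarization dynamics in anisotropic fibers. To each energy we attach an index $\mu$, the highest order of contact between the energy level and a great circle at an equilibrium. For $N$ particles in a shell of bounded width around a critical energy, the optimal Wineland parameter is of order $N^{-1+2/\mu}$. A coherent state launched at a nondegenerate saddle of maximal index attains this order and, by energy conservation, never surpasses it. Every saddle of the generalized LMG model therefore has an all-time exponent equal to $1/3$, $1/2$ or $1$. For curved separatrices we also obtain the exact leading constant of the first squeezing minimum. In tetragonal fibers, we determine when Heisenberg scaling survives birefringence.

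## I. Introduction

The Lipkin-Meshkov-Glick (LMG) model [1] is a standard setting for comparing quantum criticality with classical motion. In its generalized form, with arbitrary quadratic and linear couplings, its classical limit is an Euler top carrying a rotor [2]. The equilibria of the top mark the energies of the excited-state quantum phase transitions [2, 3]. The same couplings generate spin squeezing [4], which improves interferometric sensitivity [5] and certifies entanglement [6].

Kam [7] showed that this model describes the polarization of light in a tetragonal fiber, where a cross term appears in the quadratic energy. That work solves the classical motion in the absence of the rotor term and finds a bifurcation at $\alpha\gamma=\beta^2$. It closes by asking whether the bifurcations of an arbitrary polynomial Hamiltonian can be related rigorously to a quantum order parameter. Later studies treat the squeezed states of the rotor-free model [8] and the divergence of its Hannay angle [9].

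The dependence of squeezing on the particle number $N$ is known for particular models. One-axis twisting gives $N^{-2/3}$. Two-axis twisting and its anisotropic variants give $N^{-1}$ [4, 8, 10]. For twist-and-turn dynamics [11], exact diagonalization gives $N^{-1/2}$ [12]. Bending of the state is a recognized cause of the loss of squeezing [13]. Closest to our approach, Muñoz-Arias, Deutsch and Poggi [14] estimated preparation times from the motion along the separatrix, and singled out great-circle separatrices as the optimal geometry. Higher-order twisting is considered in Refs. [14, 15]. To our knowledge, no rule for the exponent of a general Hamiltonian has been proved, nor has it been shown that later times cannot improve it.

In this work, we prove such a rule. It allows arbitrary rotor terms and nonlinearities of any order, and it is valid over all times. It answers the question of Ref. [7] with the Wineland parameter as the quantum order parameter. Section II states the results, Sec. III applies them to fibers of different symmetries, and Sec. IV contains the proofs.

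## II. Polarization dynamics with arbitrary nonlinearity

We consider $N$ photons in two polarization modes, or equivalently a spin $S=N/2$. With $\hbar\equiv 1/S$ and $\hat{\mathbf s}\equiv\hbar\hat{\mathbf S}$, we have

$$
[\hat s_a,\hat s_b]=i\hbar\,\epsilon_{abc}\hat s_c,\qquad \hat{\mathbf s}^2=1+\hbar. \tag{1}
$$

A *polynomial operator* $\hat f$ is a fixed noncommutative polynomial in $\hat{\mathbf s}$ and $\hbar$. Its symbol $f$ is the function on the unit Poincaré sphere obtained by letting the variables commute and setting $\hbar=0$. Such operators are bounded uniformly in $N$. By Eq. (1), $[\hat f,\hat g]/i\hbar$ is a polynomial operator with symbol $\{f,g\}$, and an operator with zero symbol is $\hbar$ times a polynomial operator.

The Hamiltonian is $\hat H=S\hat h$, where $\hat h$ is a Hermitian polynomial operator in any ordering, and its symbol $h$ has degree $d$. States evolve as $\psi_t=U_t\psi_0$ with $U_t=e^{-it\hat h/\hbar}$. In a fiber, $t$ is the propagation distance. The Wineland parameter is

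$$
\xi^2\equiv\frac{N}{|\bar{\mathbf s}|^2}\min_{\mathbf n\perp\bar{\mathbf s},\,|\mathbf n|=1}\operatorname{Var}(\mathbf n\cdot\hat{\mathbf s}),\qquad \bar{\mathbf s}\equiv\langle\hat{\mathbf s}\rangle, \tag{2}
$$

with $\xi^2=\infty$ if $\bar{\mathbf s}=0$. Throughout, $N$ is large, and $c$ and $C$ are positive constants independent of $N$ and $t$.

Let $\mathbf p$ be an equilibrium of energy $E$, and let $\mathbf e$ be a unit tangent vector at $\mathbf p$. Along the corresponding great circle the energy is

$$
V(q)\equiv h(\mathbf p\cos q+\mathbf e\sin q)-E. \tag{3}
$$

We define the **index** $\mu(\mathbf p)$ as the largest order of vanishing of $V$ at $q=0$, over all $\mathbf e$. Since $V$ is a trigonometric polynomial of degree at most $d$, the index belongs to $\{2,\dots,2d,\infty\}$.

A nondegenerate center has index $2$. At a nondegenerate saddle, $\mu(\mathbf p)=\max(\mu_u,\mu_s)\ge3$, where $\mu_u$ and $\mu_s$ are the orders in the unstable and stable directions. All saddles below are nondegenerate.

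For an energy $E$, we set $\mu(E)=\infty$ if the level $h=E$ contains a great circle. Otherwise $\mu(E)$ is the largest index of an equilibrium on that level, and $\mu(E)=1$ if there is none.

**Theorem 1 (energy shells).** *Fix $E$ and $K>0$. Every normalized state with $\|(\hat h-E)\psi\|\le K\hbar$ satisfies*

$$
\xi^2\ge c\,N^{-1+2/\mu(E)}. \tag{4}
$$

*If $\mu(E)\ge2$ and $K$ is large enough, some such state satisfies $\xi^2\le C N^{-1+2/\mu(E)}$.*

The hypothesis says that $\hat H$ has a bounded spread about $SE$. Unless the level contains a great circle, the optimal $\xi^2$ thus grows at least as $N$ at a regular energy, and is bounded at a critical one. Degenerate equilibria, which occur at bifurcations, are included.

**Theorem 2 (all times).** *Let $\psi_0$ be the coherent state at $\mathbf p$, and let $E=h(\mathbf p)$.*

*(a) If $\mathbf p$ is a nondegenerate equilibrium, then*

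$$
c\,N^{-1+2/\mu(E)}\le\inf_{t\ge0}\xi^2(t)\le C\,N^{-1+2/\mu(\mathbf p)}. \tag{5}
$$

*The lower bound also holds at degenerate equilibria.*

*(b) If $\mathbf p$ is any point and the level $h=E$ contains no great circle, then $\xi^2(t)\ge cN^{-1+1/(2d)}$ for all $t$.*

The two sides of Eq. (5) have the same order whenever $\mathbf p$ realizes $\mu(E)$. Part (b) shows that a great circle is necessary for Heisenberg scaling from any fixed coherent initial state.

At a saddle, let $\lambda>0$ be the instability rate, $\vartheta\in(0,\pi)$ the angle between the two branches, and $t_E\equiv(2\lambda)^{-1}\ln(1/\hbar)$ the Ehrenfest time. If $\mu_u<\infty$, we put $m\equiv\mu_u-1$ and define $\kappa\neq0$ by

$$
V(q)=-\lambda\kappa\,q^{m+1}+O(q^{m+2}) \tag{6}
$$

in the unstable direction. The unstable branch then leaves its tangent great circle as $\kappa q^m$. For a standard Gaussian variable $G$, we set

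$$
D_m\equiv\min_{a,b}\mathbb E\,(G^m-aG-b)^2,\qquad D_2=2,\quad D_3=6.
$$

**Theorem 3 (first minimum).** *For the coherent state at a saddle with $\mu_u<\infty$, uniformly in $\ln\ln N\le t\le t_E-\ln\ln N$,*

$$
\xi^2(t)=[1+o(1)]\left(\frac1Y+D_m\kappa^2N^{1-m}Y^m\right),\qquad Y\equiv\frac{e^{2\lambda t}}{\sin^2\vartheta}. \tag{7}
$$

*The minimum in this window occurs at $t=\frac{m-1}{2\lambda(m+1)}\ln N+O(1)$ and equals*

$$
\xi^2_{\rm first}=[1+o(1)]\,\frac{m+1}{m}\,(mD_m\kappa^2)^{\frac1{m+1}}\,N^{-\frac{m-1}{m+1}}. \tag{8}
$$

## III. Squeezing effects in anisotropic fibers

We begin with the full generalized LMG model,

$$
h=\tfrac12\,\mathbf s\cdot A\mathbf s+\mathbf b\cdot\mathbf s,
$$

where $A$ is symmetric and $\mathbf b$ is the rotor vector. At an equilibrium, $A\mathbf p+\mathbf b=\nu\mathbf p$ for some $\nu$. With $B\equiv A-\nu$, we have $B\mathbf p=-\mathbf b$, and on the sphere

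$$
h(\mathbf s)-E=\tfrac12(\mathbf s-\mathbf p)\cdot B(\mathbf s-\mathbf p). \tag{9}
$$

Hence

$$
V(q)=\tfrac12(\mathbf e\cdot B\mathbf e)\sin^2q+(\mathbf b\cdot\mathbf e)\sin q\,(1-\cos q)-\tfrac12(\mathbf b\cdot\mathbf p)(1-\cos q)^2.
$$

The first term vanishes along a branch of a saddle. The order of that branch is therefore

- $3$, if $\mathbf b\cdot\mathbf e\ne0$;
- $4$, if $\mathbf b\cdot\mathbf e=0$ and $\mathbf b\cdot\mathbf p\ne0$;
- $\infty$, if $\mathbf b\cdot\mathbf e=\mathbf b\cdot\mathbf p=0$.

For the first two cases on the unstable branch, Eq. (8) becomes, respectively,

$$
\xi^2_{\rm first}\simeq\frac32\left[\frac{(\mathbf b\cdot\mathbf e)^2}{\lambda^2N}\right]^{1/3},\qquad
\xi^2_{\rm first}\simeq\left(\frac89\right)^{1/4}\left[\frac{|\mathbf b\cdot\mathbf p|}{\lambda N}\right]^{1/2}. \tag{10}
$$

We next check that every saddle of this model satisfies $\mu(\mathbf p)=\mu(E)$. Let $\mathbf p'=\mathbf p+\mathbf r$ be another equilibrium of the same energy. Applying Eq. (9) at both points gives $\nu'=\nu$, so that $B\mathbf r=0$ and $\mathbf b\cdot\mathbf r=0$. The reflection with normal $\mathbf r$ then preserves $h$ and exchanges the two points, which therefore have equal indices.

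Suppose now that the level contains a great circle $\mathbf n\cdot\mathbf s=0$. Then $h-E=(\mathbf n\cdot\mathbf s)\,g$ with $g$ affine. At an equilibrium of this energy off the circle, $g$ is proportional to $1-\mathbf p\cdot\mathbf s$, which excludes a saddle. Any saddle on the level thus lies on the circle and has infinite index.

Theorem 2 now gives a complete classification. **For every saddle of the generalized LMG model, the optimal squeezing over all times is exactly of order $N^{-1/3}$, $N^{-1/2}$ or $N^{-1}$.**

To apply this to fibers, we take the lossless continuous-wave Hamiltonian of Ref. [7] and quantize a single temporal mode. We choose $y$ as the birefringence axis on the sphere and $z$ as the axis of circular polarization. Up to a constant and a rescaling of distance,

$$
h=\frac\alpha2s_x^2+\beta s_xs_y+\frac\gamma2s_y^2+\delta s_y. \tag{11}
$$

In the notation of Ref. [7], $(\alpha,\beta,\gamma,\delta)\propto(2P_0c_x,\,2P_0c,\,2P_0c_z,\,\Delta\beta)$, where $P_0$ is the total power. We write $D\equiv\alpha\gamma-\beta^2$.

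### 1. Fibers without birefringence

For $\delta=0$ and $D>0$, the level $h=0$ consists of the two centers $\pm\hat{\mathbf z}$. A coherent state launched there has $\xi^2\ge c$ at all times. For $D<0$, these points are saddles with $\mathbf b=0$, and we recover the familiar $N^{-1}$ law of two-axis twisting. The bifurcation of Ref. [7] is thus a jump of the index from $2$ to $\infty$.

### 2. Isotropic and cubic symmetry

Let $\delta\ne0$, and consider a saddle with $p_z=0$. The symmetry $s_z\to-s_z$ makes the Hessian diagonal in the basis $(\hat{\mathbf z}\times\mathbf p,\hat{\mathbf z})$. Both branches therefore have a nonzero component along $\hat{\mathbf z}\times\mathbf p$. It follows that $\mathbf b\cdot\mathbf e=0$ only for $\mathbf p=\pm\hat{\mathbf y}$. These points are equilibria precisely when $\beta=0$, as in the isotropic and cubic Hamiltonians of Ref. [7]. When they are saddles, their index is $4$.

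An isotropic fiber has $\alpha=\gamma$, which is the twist-and-turn model. For $0<|\delta|<|\alpha|$, its saddle has $\lambda^2=|\delta|(|\alpha|-|\delta|)$, and

$$
\xi^2_{\rm first}\simeq\left[\frac{8|\delta|}{9(|\alpha|-|\delta|)}\right]^{1/4}N^{-1/2}. \tag{12}
$$

This proves the scaling found numerically in Ref. [12] and supplies its constant. By Theorem 2, no later revival improves the exponent.

### 3. Tetragonal symmetry

For $\beta\delta\ne0$, the preceding argument gives index $3$ for all saddles with $p_z=0$. It remains to examine $p_z\neq0$, for any $\beta$. Here $\nu=0$, so the equilibrium is a saddle exactly when $D<0$, and

$$
(p_x,p_y)=\frac{\delta}{D}(\beta,-\alpha),\qquad \delta^2(\alpha^2+\beta^2)<D^2.
$$

Its branches project onto the null directions of the quadratic form in Eq. (11). One of them is orthogonal to $\mathbf b$ if and only if $\alpha=0$, in which case $\mathbf b\cdot\mathbf p=0$ as well. Table I collects the results.

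**Table I.** All saddles of Eq. (11).

| Parameters | Saddles | Index | Order of $\inf_{t\ge0}\xi^2$ |
|---|---|---|---|
| $\delta=0$ | all | $\infty$ | $N^{-1}$ |
| $\alpha=0$, $0<\lvert\delta\rvert<\lvert\beta\rvert$ | the two with $p_z\ne0$ | $\infty$ | $N^{-1}$ |
| $\beta=0$, $\delta\ne0$ | those at $\pm\hat{\mathbf y}$ | $4$ | $N^{-1/2}$ |
| $\delta\ne0$ | all others | $3$ | $N^{-1/3}$ |

Without birefringence, the cross term can be removed by a rotation. With birefringence, it is necessary for Heisenberg scaling from a saddle.

For $\alpha=0$, the great circle $s_y=0$ is the unstable branch of the saddle with $\beta p_z>0$, and $\lambda=\sqrt{\beta^2-\delta^2}$. There the order $N^{-1}$ is reached at $t=t_E-O(1)$, as shown in Sec. IV B. At the other saddle the first minimum is only of order $N^{-1/3}$, although the infimum over all times is again of order $N^{-1}$.

The condition $\alpha=0$ is a matter of orientation. Turning the birefringence axes relative to the crystal rotates the quadratic form in the $xy$ plane and preserves $D$. Whenever $D<0$, some orientation gives $\alpha=0$, and Heisenberg scaling then persists for all $|\delta|<\sqrt{-D}$.

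### 4. Higher-order nonlinearities

Every finite index $3,\dots,2d$ occurs. For small $\eta\neq0$, consider

$$
h=s_xs_y+\eta(1-s_z)^j\quad(2\le j\le d),\qquad
h=s_xs_y+\eta(s_x+s_y)(1-s_z)^j\quad(1\le j<d).
$$

The north pole is a saddle of zero energy, with index $2j$ and $2j+1$ respectively. The other five equilibria continue those of $s_xs_y$. Four have energies near $\pm1/2$, and the fifth has energy $2^j\eta$ or $-4^j\eta^2+O(\eta^3)$.

A great circle in the zero level would satisfy $h(\mathbf s)=h(-\mathbf s)$. This forces it to be $s_z=0$ in the first case and $s_x+s_y=0$ in the second, and $h$ does not vanish identically on either. Thus $\mu(\mathbf p)=\mu(0)$. Together with $h=s_xs_y$, these examples realize all the all-time exponents

$$
\tfrac13,\ \tfrac12,\ \tfrac35,\ \dots,\ 1-\tfrac1d,\ 1.
$$

## IV. Properties of the quantum spin model

It is convenient to work with

$$
\epsilon_*\equiv\min_{|\mathbf n|=1}\|\mathbf n\cdot\hat{\mathbf s}\,\psi\|.
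$$

Let $\Delta$ be the standard deviation of the component of $\hat{\mathbf s}$ along $\bar{\mathbf s}$. Then

$$
N\epsilon_*^2\le\xi^2\le N\epsilon_*^2\,\frac{(1+\Delta/|\bar{\mathbf s}|)^2}{|\bar{\mathbf s}|^2-\epsilon_*^2}, \tag{13}
$$

where the upper bound requires $\epsilon_*<|\bar{\mathbf s}|$. The lower bound is immediate. For the upper bound, the minimizing axis has a component at most $\epsilon_*/|\bar{\mathbf s}|$ along $\bar{\mathbf s}$. We subtract this component and apply the triangle inequality to the standard deviations.

### A. The spin in a narrow energy shell

We now prove Theorem 1. In any frame, write $\mathbf s=(\sqrt{1-z^2}\cos q,\sqrt{1-z^2}\sin q,z)$ and

$$
h-E=V(q)+g(q)z+O(z^2).
$$

A point of the equator is an equilibrium of energy $E$ exactly when $V=V'=g=0$ there.

Appendix A embeds the spin space in $L^2(S^1)$, with projector $\Pi$, so that $\hat s_z=P+O(\hbar)$ on it, where $P\equiv-i\hbar\partial_q$. It gives, uniformly in the frame,

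$$
(\hat h-E)\Pi=V(q)+g(q)P+\sum_k e^{ikq}r_k(P),\qquad |r_k(P)|\le C(P^2+\hbar), \tag{14}
$$

with a bounded number of terms. For $\psi$ in the spin space, the Cauchy-Schwarz inequality in the Fourier basis bounds the matrix element of the last sum between $\phi$ and $\psi$ by $C(\|P\phi\|\|P\psi\|+\hbar\|\phi\|\|\psi\|)$.

**The lower bound for $2\le\mu<\infty$.** Here $\mu=\mu(E)$. The argument adapts the phase-space form of the uncertainty principle [16]. Suppose that, along a sequence $N\to\infty$, there are states in the shell with $\epsilon_*=o(\hbar^{1-1/\mu})$. Take $z$ along the minimizing axis, and set $\epsilon\equiv\|P\psi\|+\hbar$ and $L\equiv\hbar/\epsilon$. Then

$$
L\le1,\qquad \hbar L^{-\mu}\to0,\qquad \epsilon/L=\epsilon^2/\hbar\to0.
$$

Let $I(q)\equiv|\psi(q)|^2$. For a real periodic Lipschitz function $f$, put $[f]\equiv\|f\|_\infty+\epsilon\|f'\|_\infty$. Testing Eq. (14) against $\phi=f\psi$ gives

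$$
\left|\int f\,(VI+g\,\psi^*P\psi)\,dq\right|\le C\hbar\,[f]. \tag{15}
$$

*Step 1: the state cannot concentrate on short arcs.* Since $\operatorname{Im}\psi^*P\psi=-\hbar I'/2$ and $\|\psi'\|\le1/L$, we have

$$
\left|\int fg\,I'\,dq\right|\le C[f],\qquad\left|\int fL\,I'\,dq\right|\le2[f]. \tag{16}
$$

Introduce the local length $\Lambda(q)\equiv\sqrt{g(q)^2+L^2}$. It satisfies $\Lambda\le C$ and $|\Lambda'|\le C$, and the functions $g/\Lambda$ and $L/\Lambda$ have derivatives bounded by $C/L$. We apply the two inequalities (16) to $fg/\Lambda$ and $fL/\Lambda$ respectively, add them, and integrate by parts. The result is

$$
\left|\int f'\Lambda I\,dq\right|\le C[f].
$$

Let $J$ be the arc $|q-q_0|\le\eta\Lambda(q_0)$. For small $\eta$, we have $|J|\le\pi$ and $\Lambda\ge\Lambda(q_0)/2$ on $J$. The choice $f'=\mathbf 1_J/|J|-1/(2\pi)$ with $\|f\|_\infty\le1$ yields

$$
\int_JI\,dq\le C(\eta+\epsilon/L), \tag{17}
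$$

where $C$ does not depend on $\eta$ or $q_0$.

*Step 2: there is a point where $V$ is flat.* Since $\mu<\infty$, $V$ does not vanish identically. It is a constant multiple of $e^{-idq}\prod_j(e^{iq}-z_j)$, with at most $2d$ factors. Put $q_j=\arg z_j$, chosen arbitrarily if $z_j=0$, and remove the arc $J$ around each $q_j$. By Eq. (17), we can fix $\eta$ so that the remaining set $\mathcal G$ has probability at least $1/2$ for large $N$.

On $\mathcal G$, the Lipschitz bound on $\Lambda$ gives

$$
|e^{iq}-z_j|\ge\operatorname{dist}(q,q_j)/\pi\ge c\Lambda(q).
$$

The Leibniz rule then implies $|V^{(n)}|\le C_n|V|\Lambda^{-n}$ on $\mathcal G$.

Now take

$$
f=\chi\,\frac L\Lambda\operatorname{sgn}V,\qquad\chi(q)\equiv\min\left\{1,\ \frac{\operatorname{dist}(q,\{q_j\})}{\eta L}\right\}.
$$

The cutoff $\chi$ vanishes at every real zero of $V$ and equals $1$ on $\mathcal G$. Thus $[f]\le C$ and $|fg|\le L$. The real part of Eq. (15) gives

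$$
\int\chi\,|V|\,\frac L\Lambda\,I\,dq\le L\epsilon+C\hbar\le C\hbar.
$$

Hence $|V|\le C\epsilon\Lambda$ at some point $q_N\in\mathcal G$, and so

$$
|V^{(n)}(q_N)|\le C_n\,\epsilon\,\Lambda(q_N)^{1-n},\qquad n\ge0. \tag{18}
$$

*Step 3: passage to the limit.* Along a subsequence the frames converge, so that $V\to V_*$, $g\to g_*$ and $q_N\to q_*$.

If $g_*(q_*)\ne0$, then $\Lambda(q_N)$ stays away from zero, and Eq. (18) gives $V_*\equiv0$. The level would then contain a great circle.

If $g_*(q_*)=0$, Eq. (18) gives $V_*(q_*)=0$, together with $|V^{(n)}(q_N)|\le C\hbar L^{-\mu}\to0$ for $1\le n\le\mu$. Then $q_*$ would be an equilibrium of energy $E$ with index greater than $\mu$.

Both cases contradict the definition of $\mu(E)$. Therefore $\epsilon_*\ge c\hbar^{1-1/\mu}$, and Eq. (13) gives Eq. (4).

**The lower bound for $\mu=\infty$ and $\mu=1$.** For $\mu=\infty$, the uncertainty relation between two transverse components gives $\xi^2\ge1/N$.

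For $\mu=1$, suppose that $\epsilon_*\to0$ along a sequence. Along a subsequence, the minimizing axes converge to some $\mathbf n$, and the Husimi distributions converge to a probability measure $\omega$. By Eq. (B1), $\langle\hat f\rangle\to\int f\,d\omega$ for every polynomial operator. Hence $\omega$ is supported on the set $\{h=E,\ \mathbf n\cdot\mathbf s=0\}$, which is finite. For Hermitian $\hat f$, the shell condition gives

$$
|\langle[\hat f,\hat h]/i\hbar\rangle|\le2K\|\hat f\psi\|.
$$

The finite set contains no equilibrium, so there is a real polynomial with $f=0$ and $\{f,h\}=1$ on it. The last inequality then tends to $1\le0$, a contradiction. Thus $\epsilon_*\ge c$ and $\xi^2\ge cN$.

**Attainment.** Choose as equator a great circle realizing $\mu\ge2$. For finite $\mu$, place the equilibrium at $q=0$. Let $L=\hbar^{1/\mu}$, which equals $1$ for $\mu=\infty$, and let $\phi(q)=L^{-1/2}\chi_0(q/L)$, where $\chi_0$ is smooth, normalized and supported in $(-1,1)$. Then

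$$
\|V\phi\|+\|gP\phi\|+\|P^2\phi\|\le C\hbar,\qquad\|P\phi\|\le C\hbar/L.
$$

Moreover, $\|(1-\Pi)\phi\|\le C\|P^2\phi\|$. By Eq. (14), the normalized state $\Pi\phi/\|\Pi\phi\|$ lies in a shell of width $C\hbar$. It has $\epsilon_*\le C\hbar/L$ and $\langle\hat s_x\rangle\ge\cos1-o(1)$. Equation (13) completes the proof of Theorem 1.

**The lower bounds of Theorem 2.** By Eq. (B3), a coherent state at an equilibrium satisfies $\|(\hat h-E)\psi_0\|\le C\hbar$. This norm is conserved, so Theorem 1 gives the lower bound in Eq. (5) at every time.

At an arbitrary point, the conserved norm is at most $C\sqrt\hbar$. Suppose that $\epsilon_*=o(\hbar^{1-1/(4d)})$ along a sequence of particle numbers and times. Equation (15) now holds with $\sqrt\hbar$ in place of $\hbar$.

We repeat Steps 1 and 2 with $\Lambda\equiv L$. Step 1 then needs only the second inequality of Eq. (16), and the term containing $g$ in Step 2 is $O(\epsilon)=O(\sqrt\hbar)$. We obtain

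$$
|V^{(n)}(q_N)|\le C\sqrt\hbar\,L^{-n}\to0\qquad(0\le n\le2d).
$$

The limit $V_*$ has a zero of order greater than $2d$, and so vanishes identically. This contradicts the absence of a great circle and proves Theorem 2(b).

### B. The motion of the spin near a saddle

Let $\mathbf e$ be the unstable direction and $\mathbf n=\mathbf p\times\mathbf e$. Write the stable direction as $\mathbf e\cos\vartheta+\mathbf n\sin\vartheta$. We denote by $\mathcal I_j$ the polynomials on the sphere that vanish to order at least $j$ at $\mathbf p$. The coordinates

$$
\ell\equiv\mathbf n\cdot\mathbf s,\qquad u\equiv\mathbf e\cdot\mathbf s-\ell\cot\vartheta
$$

diagonalize the linearized flow:

$$
\{u,h\}-\lambda u\in\mathcal I_2,\qquad\{\ell,h\}+\lambda\ell\in\mathcal I_2. \tag{19}
$$

The spreading of wave packets along unstable manifolds is well studied [17, 18]. Here we also need their transverse width, which is much smaller than $\sqrt\hbar$. Put

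$$
\sigma(t)\equiv\sqrt\hbar\,e^{\lambda t},\qquad0\le t\le t_E.
$$

Appendix B constructs time-dependent norms $\|\cdot\|_k$, increasing in $k$, with $\|\cdot\|_0=\|\cdot\|$ and the following properties.

(i) At $t=0$, $\|\psi_0\|_k\le C$.

(ii) If $f\in\mathcal I_j$, then $\|\hat f\phi\|_k\le C(\sigma^j+\hbar)\|\phi\|_{k+2j}$.

(iii) Let $\hat a$ be a polynomial operator with real symbol $a$, and let $\dot\phi=\hat h\phi/i\hbar-\hat a\phi+F$. For all sufficiently large $k$,

$$
\|\phi(t)\|_k\le Ce^{-a(\mathbf p)t}\|\phi(0)\|_k+C\int_0^te^{-a(\mathbf p)(t-t')}\|F(t')\|_k\,dt'.
$$

The constants may depend on $k$ and on the operators involved.

Taking $\hat a=0$ and $F=0$ gives $\|\psi_t\|_k\le C$ for every $k$. Property (ii) then yields

$$
\|(\hat s_a-p_a)\psi_t\|\le C\sigma,\qquad\|(1-\mathbf p\cdot\hat{\mathbf s})\psi_t\|\le C\sigma^2,\qquad\|\hat u^j\psi_t\|\le C\sigma^j. \tag{20}
$$

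For small $\sigma$, Eq. (13) therefore reduces to $\xi^2=[1+O(\sigma)]N\epsilon_*^2$.

We next correct $\ell$ for the bending of the unstable branch. On the circle $\ell=0$, we have $u=\sin q$ and $\{\ell,h\}=-V'(q)$. By Eq. (6), the Taylor polynomial of degree $m$ of $\{\ell,h\}$ in the coordinates $(u,\ell)$ has the form

$$
(m+1)\lambda\kappa u^m-a\ell.
$$

Here $a$ is a polynomial, and $a(\mathbf p)=\lambda$ by Eq. (19). Since $\{u^m,h\}-m\lambda u^m\in\mathcal I_{m+1}$, the operator $\hat v\equiv\hat\ell-\kappa\hat u^m$ obeys

$$
[\hat v,\hat h]/i\hbar=-\hat a\hat v+\hat f,\qquad f\in\mathcal I_{m+1}. \tag{21}
$$

If $\mu_u=\infty$, then $\{\ell,h\}$ vanishes on the circle and is divisible by $\ell$. Equation (21) then holds with $\hat v=\hat\ell$ and $\hat f=\hbar\hat f_0$, where $\hat f_0$ is a polynomial operator. In that case the terms $\sigma^m$ and $\sigma^{m+1}$ below are absent.

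We apply (iii) to $\phi=\hat v\psi_t$, with source $F=\hat f\psi_t$. By (ii), $\|\phi(0)\|_k\le C\sqrt\hbar$ and $\|F\|_k\le C(\sigma^{m+1}+\hbar)$. Hence

$$
\|\hat v\psi_t\|_k\le C\left(\frac\hbar\sigma+\sigma^{m+1}\right),\qquad
\epsilon_*\le\|\hat\ell\psi_t\|\le C\left(\frac\hbar\sigma+\sigma^m\right). \tag{22}
$$

At the time when $\sigma=\sigma_0\hbar^{1/\mu_u}$, with a small fixed $\sigma_0$, this gives $\xi^2\le CN^{-1+2/\mu_u}$. For $\mu_u=\infty$, that time is $t_E-O(1)$.

Replacing $h$ by $-h$ gives the same bound with $\mu_s$ at a negative time. For each fixed $N$, the recurrence theorem [19] provides times $t_j\to+\infty$ with $U_{t_j}\to1$. Since $\xi^2$ is continuous where $\bar{\mathbf s}\neq0$, its infimum over $t\ge0$ equals its infimum over all real $t$. This proves the upper bound in Eq. (5) for saddles. For a center it follows from $\xi^2(0)=1$, and Theorem 2 is proved.

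### C. The depth of the first squeezing minimum

Let $m<\infty$. Equations (21) and (22), together with (ii), give

$$
\frac d{dt}\left(e^{\lambda t}U_{-t}\hat v\psi_t\right)=e^{\lambda t}U_{-t}[(\lambda-\hat a)\hat v+\hat f]\psi_t=O\!\left(e^{\lambda t}(\hbar+\sigma^{m+1})\right).
$$

Similarly, $[\hat u,\hat h]/i\hbar=\lambda\hat u+\hat f_1$ with $f_1\in\mathcal I_2$. The Leibniz rule and (ii) show that the derivative of $e^{-j\lambda t}U_{-t}\hat u^j\psi_t$ is $O(e^{-j\lambda t}\sigma^{j+1})$. We integrate both relations and use $\hat v\psi_0=\hat\ell\psi_0+O(\hbar)$ to obtain

$$
\begin{aligned}
U_{-t}\hat u\psi_t&=e^{\lambda t}\hat u\psi_0+O(\sigma^2),\\
U_{-t}\hat\ell\psi_t&=\left(e^{-\lambda t}\hat\ell+\kappa e^{m\lambda t}\hat u^m\right)\psi_0+O(\hbar+\sigma^{m+1}).
\end{aligned}\tag{23}
$$

In the state $\psi_0$, the Hermitian operator $\hat G\equiv\sqrt N\sin\vartheta\,\hat u$ is distributed as $N^{-1/2}$ times a sum of $N$ independent signs. Its moments tend to those of a standard Gaussian.

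The raising operator $(\mathbf e+i\mathbf n)\cdot\hat{\mathbf s}$ annihilates $\psi_0$, which implies $\hat\ell\psi_0=\sin^2\vartheta\,(i-\cot\vartheta)\hat u\psi_0$. Put $\Sigma\equiv\sqrt{Y/N}$, a fixed multiple of $\sigma$. For any real bounded $c_1,c_2,c_3$, Eqs. (20) and (23) give

$$
\begin{aligned}
&U_{-t}(c_1\hat\ell+c_2\hat u+c_3\,\mathbf p\cdot\hat{\mathbf s})\psi_t\\
&\quad=\left[c_1\left(\frac{i-\cot\vartheta}{N\Sigma}\hat G+\kappa\Sigma^m\hat G^m\right)+c_2\Sigma\hat G+c_3\right]\psi_0\\
&\qquad+O\!\left(\hbar+\sigma^{m+1}+(|c_2|+|c_3|)\sigma^2\right).
\end{aligned}\tag{24}
$$

The coefficients $c_2$ and $c_3$ can remove any real affine function of $\hat G$, but they cannot change the imaginary term. The minimum over $c_2$ and $c_3$ of the squared norm of the main term is therefore $[1+o(1)]c_1^2\epsilon_0^2$, where

$$
\epsilon_0^2\equiv\frac1{N^2\Sigma^2}+D_m\kappa^2\Sigma^{2m}.
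$$

In the window of Theorem 3, we have $\sigma\to0$, $\epsilon_0/\sigma\to0$ and $\hbar+\sigma^{m+1}=O(\sigma\epsilon_0)$.

For $c_1=1$, the optimal coefficients satisfy $\sigma|c_2|+|c_3|=O(\epsilon_0)$. The error in Eq. (24) is then $o(\epsilon_0)$, and the length of the axis tends to $1$. Thus $\epsilon_*\le[1+o(1)]\epsilon_0$.

Conversely, take the unit axis that realizes $\epsilon_*$. Both the left side of Eq. (24) and the term containing $c_1$ are $O(\epsilon_0)$, while

$$
\|(c_2\Sigma\hat G+c_3)\psi_0\|^2=c_2^2\Sigma^2+c_3^2.
$$

This forces $\sigma|c_2|+|c_3|=O(\epsilon_0)$ again. Hence $|c_1|\to1$, the error is $o(\epsilon_0)$, and $\epsilon_*\ge[1-o(1)]\epsilon_0$.

We conclude that $\xi^2=[1+o(1)]N\epsilon_0^2$, which is Eq. (7). Its minimum lies at $Y^{m+1}=N^{m-1}/(mD_m\kappa^2)$, which gives Eq. (8).

## V. Conclusion and Discussion

In this work, we have shown that one classical index determines the optimal spin squeezing at a critical energy, for polynomial Hamiltonians of every order. The lower bound rests on energy conservation and holds at all times. The matching upper bound is reached by free evolution from a saddle of maximal index.

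For the generalized LMG model, this extends the rotor-free classical bifurcation of Ref. [7] to a classification of the quantum squeezing at every saddle, with any rotor term. It also gives the tetragonal cross term a definite role. In a birefringent fiber, it lowers the exponent from $1/2$ to $1/3$ at the principal polarization states, while at a suitable orientation it permits Heisenberg scaling from an elliptically polarized saddle.

Several limitations remain. Theorem 2 fixes the all-time exponent, but not its constant. When $\mu_s>\mu_u$, the recurrence argument gives no useful bound on the waiting time. When $\mathbf p$ is degenerate, or $\mu(\mathbf p)<\mu(E)$, we have not determined whether free evolution attains the bound of Theorem 1. The coefficients of $h$ are held fixed as $N\to\infty$, so the crossovers near the special lines of Table I are not described. Finally, a comparison with fiber experiments would require the inclusion of loss, dispersion and Raman noise.

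## Appendix A: Angle representation of polynomial operators

We identify the Dicke state $|S,M\rangle$ with $e^{i(M-M_0)q}/\sqrt{2\pi}$, where $M_0=0$ for integer $S$ and $M_0=1/2$ otherwise. The spin operators are extended by zero outside the spin space. On that space,

$$
\hat s_z=P+\hbar M_0,\qquad\hat s_\pm=e^{\pm iq}\sqrt{(1\mp\hat s_z)(1+\hbar\pm\hat s_z)}.
$$

Outside it, $|P|\ge1/2$. For every eigenvalue of $P$, the square roots are therefore bounded functions of the form $1+O(P^2+\hbar)$. Likewise, $\hat s_z$ is a bounded function of the form $P+O(P^2+\hbar)$, and $\Pi=1+O(P^2)$.

Moving $e^{\pm iq}$ through a function of $P$ shifts its argument by $\pm\hbar$. Every monomial in the spin operators consequently becomes a finite sum $\sum_ke^{ikq}a_k(P)$, with

$$
a_k(P)=a_k^{(0)}+a_k^{(1)}P+O(P^2+\hbar).
$$

The coefficients $a_k^{(0)}$ and $a_k^{(1)}$ are those obtained from the classical substitution $s_\pm=e^{\pm iq}$, $s_z=z$, to first order in $z$. Summing the monomials gives Eq. (14). The constants are uniform in the frame, because the coefficients of a rotated polynomial are uniformly bounded.

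## Appendix B: Weighted norms up to the Ehrenfest time

For a smooth function $f$ on the sphere, let

$$
T[f]\equiv\frac{N+1}{4\pi}\int f(\mathbf s)\,|\mathbf s\rangle\langle\mathbf s|\,d\Omega.
$$

Then $T[1]=1$ and $\langle\phi,T[f]\phi\rangle=\int fQ_\phi\,d\Omega$, where $Q_\phi\ge0$ is the Husimi function. We use the standard differential action of spin operators on coherent-state projectors [20],

$$
\hat S_a|\mathbf s\rangle\langle\mathbf s|=\left(Ss_a+\tfrac12\nabla s_a\cdot\nabla-\tfrac i2\{s_a,\cdot\}\right)|\mathbf s\rangle\langle\mathbf s|.
$$

It is checked directly for $N=1$ and extends to tensor powers by the Leibniz rule. Integration by parts gives

$$
\hat s_aT[f]=T\!\left[s_af+\hbar\left(s_af-\tfrac12\nabla s_a\cdot\nabla f+\tfrac i2\{s_a,f\}\right)\right], \tag{B1}
$$

and $T[f]\hat s_a$ is obtained by changing the sign of $i$.

Iterating Eq. (B1), left or right multiplication by a polynomial operator $\hat a$ changes $f$ into $af+\sum_{j\ge1}\hbar^jL_jf$. The sum is finite, and each $L_j$ is a fixed differential operator of order at most $j$. Since $[T[f],\hat s_a]=i\hbar T[\{f,s_a\}]$, we also have

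$$
\frac{[T[f],\hat h]}{i\hbar}=T\Big[\{f,h\}+\sum_{j\ge1}\hbar^jL'_jf\Big], \tag{B2}
$$

where $L'_j$ has order at most $j+1$.

Next, take $\mathbf p$ as the north pole and put $\zeta\equiv1-\mathbf p\cdot\mathbf s$. The identity $2\zeta=s_x^2+s_y^2+\zeta^2$ eliminates $\zeta$ from all monomials of degree less than $j$ in $(s_x,s_y,\zeta)$. Hence any $f\in\mathcal I_j$ is a sum of monomials of degree at least $j$ in these variables. The operator $\hat f$ is the corresponding sum of operator products, plus $\hbar$ times a polynomial operator.

Each of $\hat s_x,\hat s_y,\hat\zeta$ changes the number of spin flips by at most one, with matrix elements $O(\sqrt\hbar)$ among the lowest Dicke states. For the coherent state at any point $\mathbf p$, it follows that

$$
\|\hat f\psi_0\|\le C(\hbar^{j/2}+\hbar),\qquad f\in\mathcal I_j. \tag{B3}
$$

We now construct the norms at a saddle. Let $R\equiv(u^2+\ell^2+\zeta^2+\hbar)^{1/2}$, which is comparable to $(|\mathbf s-\mathbf p|^2+\hbar)^{1/2}$ on the whole sphere. Equation (19) gives $\{R,h\}\le\lambda R+C_0R^2$. With $C_1\equiv(C_0+1)/\lambda$, the function $\rho\equiv R/(1+C_1R)$ satisfies

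$$
\{\rho,h\}\le\lambda\rho-\rho^2,\qquad cR\le\rho\le R,\qquad|\partial^n\rho|\le C_n\rho^{1-n}.
$$

We define

$$
W_k\equiv(1+\rho/\sigma)^k,\qquad\|\phi\|_k^2\equiv\langle\phi,T[W_k]\phi\rangle.
$$

By the chain rule, for $n\ge1$,

$$
|\partial^nW_k|\le C\,\frac{\rho}{\sigma+\rho}\,\rho^{-n}W_k. \tag{B4}
$$

Property (i) follows from $Q_{\psi_0}=\frac{N+1}{4\pi}(1-|\mathbf s-\mathbf p|^2/4)^N$.

For (ii), let $\hat w$ be one of $\hat s_x,\hat s_y,\hat\zeta$. Equations (B1) and (B4), together with $\hbar\le C\rho^2$, show that $\hat wT[W_k]\hat w=T[f]$ with

$$
|f|\le C\rho^2W_k\le C\sigma^2W_{k+2}.
$$

Hence $\|\hat w\phi\|_k\le C\sigma\|\phi\|_{k+2}$. The same calculation shows that every $\hat s_a$, and thus every polynomial operator, is bounded in each norm. The decomposition of $\hat f$ given above proves (ii).

For (iii), we differentiate $\|\phi\|_k^2$. The leading terms of the resulting weight obey

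$$
\partial_tW_k+\{W_k,h\}-2aW_k\le\left(-\frac{k\rho^2}{\sigma+\rho}-2a(\mathbf p)+C_2\rho\right)W_k.
$$

Since $\rho^2/(\sigma+\rho)\ge\rho-\sigma$, the right side is at most $[k\sigma-2a(\mathbf p)]W_k$ once $k\ge C_2$.

Every remaining term is bounded by a multiple of $\hbar^j|\partial^nW_k|$, with $j\ge1$ and $n\le j+1$. By Eq. (B4) and $\rho\ge c\sqrt\hbar$, such a term is at most $C(\sqrt\hbar/\sigma)W_k=Ce^{-\lambda t}W_k$ for $t\le t_E$. Therefore

$$
\frac d{dt}\|\phi\|_k^2\le\left[-2a(\mathbf p)+k\sigma+Ce^{-\lambda t}\right]\|\phi\|_k^2+2\|\phi\|_k\|F\|_k.
$$

The integrals of $\sigma$ and $e^{-\lambda t}$ over $[0,t_E]$ are both at most $1/\lambda$. Grönwall's inequality gives (iii).
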